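\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mbP}{\mathbb P}
\newcommand{\mbE}{\mathbb E}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\def\d{{\partial}}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mfc}{\mathfrak c}
\newcommand{\valpha}{\vec{\alpha}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\DK}{\mathrm{DK}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\Deg}{\mathrm{Deg}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

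\title{Extended $2$-spin theory, double covers and the discrete KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buryak and Rossi stating that the intersection numbers of the extended $2$-spin theory produce a solution of the extended discrete KdV hierarchy. We show that the extended $2$-spin class is, up to a constant, the push-forward of the top Chern class of the Prym--Hodge bundle on the moduli space of double covers. The Lax operator and all the flows are then read off from one bilinear identity for Hurwitz numbers. The argument also shows that the extra flows of the hierarchy are the logarithmic flows proposed by Takasaki.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

In~\cite{BR21} Buryak and Rossi constructed, in all genera, a system of cohomology classes on the moduli spaces $\oM_{g,n}$ called the extended $r$-spin theory. Their main theorem concerns the case $r=2$. It says that the intersection numbers of these classes with psi-classes give a solution of the discrete KdV hierarchy of~\cite{Fre96}, completed by a uniquely determined second sequence of flows.\\

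The proof in~\cite{BR21} is indirect. The polynomiality theorem for semisimple cohomological field theories~\cite{BPS12} shows that some hierarchy exists. Two of its flows are found by classifying all pairs of commuting flows of a certain shape, order by order in the genus, and verifying a closed formula for the answer. This leaves an unknown power series and an unknown constant, which are computed from the relations of~\cite{LP11}, the $\lambda_g$-integrals and an integral in genus~$1$. Finally, a uniqueness lemma identifies the higher flows. Polynomiality has since been established for all F-CohFTs~\cite{BS22,BSS24}, but this replaces only the first of these steps, and we are not aware of another proof of the theorem.\\

In this paper we derive the Lax equations directly. Our starting point is that the extended $2$-spin classes can be described without spin structures: they are Chern classes of the anti-invariant part of the Hodge bundle on the moduli space of double covers. Given the formulas of Mumford~\cite{Mum83} and Chiodo~\cite{Chi08}, this is just the duplication formula for the Bernoulli polynomials.\\

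We then use two standard facts about Hurwitz numbers: the orbifold ELSV formula~\cite{JPT11} and the KP property of their generating series~\cite{Oko00}. The three-term bilinear identity of the KP hierarchy becomes an identity between rational functions of three points of $\mbP^1$. Sending one of the points to infinity produces the shift operator, and expanding in the other two gives all the Lax equations at once. None of the steps listed above is needed for this, and from~\cite{BR21} we take only the definitions. The same computation gives a Lax form for the extra flows, which was asked for in~\cite{BR21}. They are the logarithmic flows that Takasaki~\cite{Tak22} proposed for this role.\\

Let us indicate where the ideas come from. Obtaining a Witten--Kontsevich type theorem from an ELSV formula is the method of Kazarian and Lando~\cite{KL07} and Kazarian~\cite{Kaz09}, and Step~1 below is a case of the principle that the KP property does not depend on the point of the spectral curve at which one expands~\cite{Kra21,ABDKS24}. That the Chiodo classes for different powers of the canonical bundle share a Givental matrix is explained in~\cite{LPSZ17}, and a comparison of a $2$-spin Chiodo class with Hodge classes, different from ours, appears in~\cite{GKL21}. Equation~\eqref{eq:ILW} is a generalized ILW reduction in the sense of~\cite{BR18,Tak23}, and the limit that turns its even flows into logarithmic ones is due to Takasaki~\cite{Tak23}. Locality of the logarithm of a difference Lax operator goes back to~\cite{CDZ04}.\\

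We prove in full the three main results of~\cite[Section~4.3]{BR21}. The double ramification hierarchy, which is the subject of a separate section of that paper, is not discussed here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Extended $2$-spin theory and the Prym--Hodge bundle}

In Section~\ref{subsection:roots} we collect the facts about square roots of line bundles that we need, and in Section~\ref{subsection:definition} we recall the definition of the extended $2$-spin classes. In Section~\ref{subsection:Prym} we express these classes in terms of double covers.

Throughout this section $2g-2+n>0$, $\valpha=(\alpha_1,\ldots,\alpha_n)\in\{1,2\}^n$, and $k$ is the number of indices $i$ with $\alpha_i=2$. We assume that $k$ is even; for odd $k$ all the classes below are zero by definition. For a $K$-theory class $E$ we write $c(E;y):=\sum_j c_j(E)y^j$, and $\mbE$ denotes the Hodge bundle.

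\subsection{Moduli spaces of square roots: overview}\label{subsection:roots}

For $s=0,1$ consider the moduli space~\cite{Chi08} of orbifold stable curves $(C;x_1,\ldots,x_n)$ of genus $g$ with a square root of the line bundle
$$
\omega_C^{\otimes s}\Big(-\sum_{\alpha_i=2}x_i\Big).
$$
Let $\rho_s$ be its projection to $\oM_{g,n}$, which has degree $2^{2g-1}$. Let $\pi$ be the universal curve, $\mcS_s$ the universal root, and $E_s:=-R^\bullet\pi_*\mcS_s$.

For $s=1$ this is the moduli space of $2$-spin curves of type $\valpha$, and $E_1$ has rank $k/2$. For $s=0$ a root is the same as an admissible double cover of $C$ branched at the points $x_i$ with $\alpha_i=2$ (see~\cite[Section~5.2]{LPSZ17}). The anti-invariant differentials on the cover form the {\it Prym--Hodge bundle}~$\mbE^-$. Its rank is $g-1+k/2$, except on the component of trivial covers, where $k=0$ and the rank is~$g$. By Serre duality, $R^1\pi_*\mcS_0=(\mbE^-)^\vee$. The sheaf $R^0\pi_*\mcS_0$ is a $2$-torsion line bundle on the component of trivial covers and is zero elsewhere. Hence, in rational cohomology,
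\begin{gather}\label{eq:Prym classes}
c_j(E_0)=(-1)^j\lambda_j^-,\qquad\text{where}\quad\lambda_j^-:=c_j(\mbE^-).
\end{gather}

For two odd power series $f_\alpha(z)=\sum_m f_{\alpha,m}z^m$, $\alpha=1,2$, define a class on $\oM_{g,n}$ by
\begin{gather}\label{eq:graph sum}
\Omega[f_1,f_2]:=\sum_{\Gamma,\,\ell}\frac{2^{2g-1-h^1(\Gamma)}}{|\Aut\Gamma|}\,\iota_{\Gamma*}\left[\prod_{\text{vertices}}e^{-\sum_m f_{1,m}\kappa_m}\prod_{i=1}^n e^{f_{\alpha_i}(\psi_i)}\prod_{\text{edges}}\frac{1-e^{f_\ell(\psi')+f_\ell(\psi'')}}{\psi'+\psi''}\right].
\end{gather}
Here $\Gamma$ runs over the stable graphs, $\iota_\Gamma$ is the gluing map, and the $i$-th leg carries the label~$\alpha_i$. The edges carry labels $\ell\in\{1,2\}$, chosen in all ways such that each vertex has an even number of half-edges and legs labelled by~$2$. Formula~\eqref{eq:graph sum} is the Givental action of the matrix $\mathrm{diag}(e^{-f_1},e^{-f_2})$ on the topological field theory $\Omega[0,0]$ with the metric $\frac12\delta_{\alpha\beta}$. In particular, it defines a CohFT~\cite[Section~2]{PPZ15}.

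Let $B_m(a)$ be the Bernoulli polynomials and put
$$
\beta_a(z):=\sum_{m\text{ odd}}\frac{B_{m+1}(a)}{m(m+1)}z^m,\qquad a=0,\tfrac12.
$$
Chiodo's formula~\cite{Chi08}, in the form of~\cite[Corollary~4]{JPPZ17} or~\cite[Lemma~2.2]{LPSZ17}, says that
\begin{gather}\label{eq:Chiodo}
\rho_{0*}c(E_0;y)=\Omega\big[\beta_0(yz),\beta_{1/2}(yz)\big],\qquad \rho_{1*}c(E_1;y)=\Omega\big[\beta_{1/2}(yz),\beta_0(yz)\big].
\end{gather}
Mumford's formula~\cite{Mum83} says that
\begin{gather}\label{eq:Mumford}
c(\mbE^\vee;y)=\exp\Big(-\sum_{m\text{ odd}}\frac{B_{m+1}(0)}{m(m+1)}y^m\Theta_m\Big),\qquad \Theta_m:=\kappa_m-\sum_{i=1}^n\psi_i^m+\frac12\iota_*\frac{\psi'^m+\psi''^m}{\psi'+\psi''},
\end{gather}
where $\iota$ is the map from the space of curves with a chosen node and an order of its branches.

\subsection{Extended $2$-spin classes}\label{subsection:definition}

Let $\mfc_t$ be the multiplicative characteristic class that assigns to a Chern root $a$ the factor $a+(1-t)\frac{a}{e^a-1}$, and let $\Deg$ be the operator of cohomological degree. Following~\cite[Section~3.4]{BR21}, put
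$$
C^{\sigma,\tau}_{g,n}(\valpha):=2^{1-g}\sigma^{-g-k/2}(-\sigma)^{\frac12\Deg}\rho_{1*}\left(\mfc_{1-\sigma\tau}(E_1)\,\mfc_{(1-\sigma\tau)^{-2}}(\mbE^\vee)\right).
$$
The {\it extended $2$-spin classes} are obtained by raising the first index with the metric $\mathrm{diag}(1,\tau)$ and setting both parameters to zero:
\begin{gather}\label{eq:definition}
c^{2,\ext}_{g,n+1}(e^{\alpha_0}\otimes\otimes_{i=1}^n e_{\alpha_i}):=\left.\tau^{1-\alpha_0}C^{\sigma,\tau}_{g,n+1}(\alpha_0,\alpha_1,\ldots,\alpha_n)\right|_{\sigma=\tau=0}.
\end{gather}

We set $\sigma=0$ first. The class $C^{\sigma,\tau}_{g,n}$ is formed by replacing each Chern root $a$ by $-\sigma a$ and dividing its factor by $\sigma$. At $\sigma=0$ the factor becomes $\tau-a$ for a root of $E_1$ and $-2\tau-a$ for a root of $\mbE^\vee$. Therefore,
\begin{gather}\label{eq:C}
C^\tau_{g,n}(\valpha):=C^{0,\tau}_{g,n}(\valpha)=2(-1)^g\tau^{g+k/2}\,c\left(\mbE^\vee;\tfrac{1}{2\tau}\right)\rho_{1*}c\left(E_1;-\tfrac1\tau\right).
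\end{gather}

\subsection{Comparison with the Prym--Hodge classes}\label{subsection:Prym}

\begin{proposition}\label{proposition:Prym}
We have
$$
C^\tau_{g,n}(\valpha)=2\sum_{j\ge 0}(-1)^{g+j}\tau^{g+k/2-j}\rho_{0*}\lambda_j^-.
$$
\end{proposition}
\begin{proof}
We first recall the familiar fact that, for odd $m$,
\begin{gather}\label{eq:scalar action}
\Omega[f_1+\gamma z^m,f_2+\gamma z^m]=e^{-\gamma\Theta_m}\,\Omega[f_1,f_2].
\end{gather}
Indeed, differentiate the left-hand side with respect to $\gamma$, using~\eqref{eq:graph sum}. The vertices and the legs contribute the factor $-\kappa_m+\sum\psi_i^m$. The derivative of an edge term is $-\frac{\psi'^m+\psi''^m}{\psi'+\psi''}$ times the terms of the two legs obtained by cutting the edge. By the gluing axioms and the projection formula, the edges thus contribute the boundary term of $-\Theta_m$. This proves~\eqref{eq:scalar action}.

By~\eqref{eq:Mumford} and~\eqref{eq:scalar action}, multiplication by $c(\mbE^\vee;y/2)$ adds $\beta_0(yz/2)$ to both $f_1$ and $f_2$. The duplication formula $B_{m+1}(0)+B_{m+1}(\frac12)=2^{-m}B_{m+1}(0)$ means that $\beta_0(z/2)=\beta_0(z)+\beta_{1/2}(z)$. So~\eqref{eq:Chiodo} gives
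\begin{align*}
c(\mbE^\vee;y/2)\,\rho_{1*}c(E_1;-y)&=\Omega\big[\beta_0(yz/2)-\beta_{1/2}(yz),\ \beta_0(yz/2)-\beta_0(yz)\big]\\
&=\Omega\big[\beta_0(yz),\beta_{1/2}(yz)\big]=\rho_{0*}c(E_0;y).
\end{align*}
It remains to put $y=1/\tau$ and to use~\eqref{eq:C} and~\eqref{eq:Prym classes}.
\end{proof}

In view of the rank of $\mbE^-$, the class $C^\tau_{g,n}(\valpha)$ is a polynomial in $\tau$, and it is divisible by $\tau$ if $k>0$. In particular, the specialization~\eqref{eq:definition} exists. For $\alpha_0=2$ it equals $\pm2\rho_{0*}c_{\mathrm{top}}(\mbE^-)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Hurwitz numbers and the discrete KdV hierarchy}

We fix the notation for the discrete KdV hierarchy in Section~\ref{subsection:operators}, state the theorems in Section~\ref{subsection:main results} and prove them in Section~\ref{subsection:proofs}.

\subsection{Differential polynomials and shift operators}\label{subsection:operators}

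Let $\hbar:=i\eps$. Consider the ring of differential polynomials $\hcA:=\mbC[u_0,v_0,u_1,v_1,\ldots][[\hbar]]$, where $u_n=\d_x^nu$ and $v_n=\d_x^nv$. We give each $u_n$ weight $2$ and each $v_n$ weight $1$. Denote by $\hcA_j\subset\hcA$ the space of series $\sum_m\hbar^mq_m$ such that every monomial of $q_m$ has weight $j$ and contains exactly $m$ derivatives. In the notation of~\cite{BR21}, these are the elements of $\hcA^{[0]}_{u,v}$ with $\overline{\deg}=j$. Power series in $\hbar\d_x$ preserve $\hcA_j$. Examples are
$$
\Lambda:=e^{\hbar\d_x},\qquad(1+\Lambda)^{-1},\qquad\frac{\hbar\d_x}{\Lambda-1},\qquad R:=\frac{2}{\hbar\d_x}\frac{\Lambda-1}{\Lambda+1}.
$$
We write $f^{[j]}:=e^{j\hbar\d_x}f$ and $f^\pm:=f^{[\pm1]}$.

A {\it shift operator} is a series $A=\sum_{j\le N}a_j\Lambda^j$. Such operators are multiplied by the rule $\Lambda^j\cdot f=f^{[j]}\Lambda^j$, and we put $A_+:=\sum_{j\ge0}a_j\Lambda^j$ and $A_-:=A-A_+$. Since $1+\Lambda$ acts invertibly on the coefficients, the operator
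$$
L:=\Lambda^2+b\Lambda+u,\qquad b:=\frac{v+v^+}{2},
$$
has a unique square root of the form $L^{1/2}=\Lambda+\ldots$. The {\it discrete KdV hierarchy} is the system
\begin{gather}\label{eq:discrete KdV}
\hbar\frac{\d L}{\d t^2_d}=\frac{2^d}{(2d+1)!!}\left[(L^{d+\frac12})_+,L\right],\qquad d\ge0.
\end{gather}
Its first flow is
\begin{gather}\label{eq:first flow}
\frac{\d u}{\d t^2_0}=0,\qquad\frac{\d v}{\d t^2_0}=\d_xR\Big(u-\frac{v^2}{4}\Big).
\end{gather}

\subsection{Main results}\label{subsection:main results}

Consider the potential
$$
\mcF:=\sum_{\substack{g\ge0,\,n\ge1\\2g-2+n>0}}\frac{\eps^{2g}}{n!}\sum_{\substack{\valpha\in\{1,2\}^n\\d_1,\ldots,d_n\ge0}}\left(\int_{\oM_{g,n}}C^\tau_{g,n}(\valpha)\prod_{i=1}^n\psi_i^{d_i}\right)\prod_{i=1}^nt^{\alpha_i}_{d_i},
$$
and identify $x=t^1_0$. By Proposition~\ref{proposition:Prym},
\begin{gather}\label{eq:regularity}
\mcF\ \text{ and }\ \frac1\tau\frac{\d\mcF}{\d t^2_d}\quad\text{belong to}\quad\mbC[\tau][[t^*_*,\hbar]].
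\end{gather}
By~\eqref{eq:definition}, the generating series of the extended $2$-spin intersection numbers considered in~\cite{BR21} are $F^\alpha=\left.\tau^{1-\alpha}\frac{\d\mcF}{\d t^\alpha_0}\right|_{\tau=0}$, $\alpha=1,2$. Put
\begin{gather}\label{eq:u and v}
u(t^*_*,\eps):=\frac{\Lambda^{1/2}-\Lambda^{-1/2}}{\hbar}F^1,\qquad v(t^*_*,\eps):=\frac{\Lambda^{1/2}-\Lambda^{-1/2}}{\hbar}F^2.
\end{gather}

\begin{theorem}[{\cite[Theorem~4.1]{BR21}}]\label{theorem:KdV}
The series~\eqref{eq:u and v} solve the discrete KdV hierarchy~\eqref{eq:discrete KdV}.
\end{theorem}

\begin{theorem}[{\cite[Theorems~4.2 and~4.3]{BR21}}]\label{theorem:extended}
1. For each $d\ge0$ there is exactly one flow
\begin{gather}\label{eq:extra flows}
\frac{\d u}{\d t^1_d}=\frac{u^d}{d!}u_x,\qquad\frac{\d v}{\d t^1_d}=\d_x\DK_{1,d},\qquad\DK_{1,d}\in\hcA_{2d+1},
\end{gather}
that commutes with the flows~\eqref{eq:discrete KdV} and is normalized by
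\begin{gather}\label{eq:normalization}
\left.\DK_{1,d}\right|_{\eps=u=0}=\frac{v^{2d+1}}{(-2)^d(2d+1)!!}.
\end{gather}
2. We have $\DK_{1,0}=v$ and
$$
\DK_{1,1}=\frac{uv}{2}-\frac{v^3}{24}-\frac18R\left[(v^2-4u)\cdot R^{-1}v\right]-\frac{\eps^2}{32}R\left[v\cdot\d_x^2R(v^2-4u)\right].
$$
3. The series~\eqref{eq:u and v} solve equations~\eqref{eq:extra flows}.
\end{theorem}

The proof also gives the following description of the flows~\eqref{eq:extra flows}. It shows that, up to a rescaling of the times, they are the logarithmic flows of~\cite[Section~3]{Tak22}.

\begin{theorem}\label{theorem:Lax}
There is a unique operator $K=\sum_{j\ge1}K_j\Lambda^{-j}$ with $K_j\in\hcA_j$ and $[L,K]=\hbar L_x$. The flows~\eqref{eq:extra flows} are given by
$$
\hbar\frac{\d L}{\d t^1_d}=\frac{1}{d!}\left[L,(L^dK)_-\right].
$$
\end{theorem}

\subsection{Proof of the main results}\label{subsection:proofs}

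In Step~1 we obtain a bilinear identity for $\mcF$, and in Step~2 we rewrite it as a system of equations for a dressing operator. In Step~3 we set $\tau=0$, which gives all the Lax equations and proves Theorem~\ref{theorem:KdV}. In Step~4 we check that the equations for the times $t^1_d$ have the required form. Step~5 contains the formula for $\DK_{1,1}$ and the uniqueness statement, on which nothing else depends.

\subsubsection{Step 1: a bilinear identity}

Introduce the rational functions
$$
\xi^1_d(z):=\mcD^d\frac{\tau}{\tau-z^2},\qquad\xi^2_d(z):=\mcD^d\frac{z}{\tau-z^2},\qquad\text{where}\quad\mcD:=\frac{z}{2(\tau-z^2)}\frac{\d}{\d z}.
$$
They all vanish at $z=\infty$. Put
$$
\nabla(z):=\sum_{\alpha,d}\xi^\alpha_d(z)\frac{\d}{\d t^\alpha_d},\qquad\Delta(z):=e^{\hbar\nabla(z)}-1,\qquad\Phi:=\frac{\Lambda^{-1/2}\mcF}{2\tau\hbar^2}.
$$
We abbreviate $\Delta_i:=\Delta(z_i)$ for $i\ge1$, and $\Delta_0:=\Delta(0)=\Lambda-1$.

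\begin{proposition}\label{proposition:Fay}
We have
\begin{gather}\label{eq:Fay}
(z_1-z_2)\,e^{\Delta_1\Delta_2\Phi}=z_1e^{\Delta_0\Delta_1\Phi}-z_2e^{\Delta_0\Delta_2\Phi}.
\end{gather}
\end{proposition}

Each $\Delta_i$ is divisible by $\hbar$, and the genus $0$ part of $\mcF$ starts with cubic terms. So the exponents in~\eqref{eq:Fay} are power series in $t^*_*$ and $\hbar$ without constant term. Their parts of a fixed degree in $t^*_*$ and $\hbar$ are polynomials in finitely many $t^\alpha_d$, with coefficients rational in $z_1,z_2,\tau$.

\begin{proof}
Give $z_i$, $\tau$, $\hbar$ and $t^\alpha_d$ the degrees $1$, $2$, $2$ and $3-\alpha-2d$, respectively. Then $\hbar\nabla(z)$ has degree zero, and so does $\Phi$, by Proposition~\ref{proposition:Prym} and $\dim\oM_{g,n}=3g-3+n$. Thus~\eqref{eq:Fay} is homogeneous, and we may assume that $\tau=\frac12$.

Consider connected genus $g$ covers of $\mbP^1$ with labelled poles of orders $\mu_1,\ldots,\mu_n$, with profile $(2,\ldots,2)$ over $0$, and with simple branching over $N=2g-2+n+\frac12\sum\mu_i$ other fixed points. Let $h_g(\mu_1,\ldots,\mu_n)$ be their automorphism-weighted number, divided by $N!$. Put
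$$
(\alpha(\mu),a_\mu):=
\begin{cases}
\left(1,\ \mu^m/m!\right),&\text{if $\mu=2m$},\\
\left(2,\ 2\mu^m/m!\right),&\text{if $\mu=2m+1$}.
\end{cases}
$$
The orbifold ELSV formula~\cite[Theorem~1]{JPT11} for the group of order $2$ reads
\begin{gather}\label{eq:JPT}
h_g(\mu_1,\ldots,\mu_n)=\prod_{i=1}^na_{\mu_i}\int_{\oM_{g,n}}\frac{2^{1-g-k/2}\sum_j(-2)^j\rho_{0*}\lambda_j^-}{\prod_{i=1}^n(1-\mu_i\psi_i)},\qquad\alpha_i=\alpha(\mu_i).
\end{gather}
Both sides vanish for odd $k$. In the unstable case $(g,n)=(0,2)$, with $k$ even, the integral stands for $2^{-k/2}/(\mu_1+\mu_2)$. By Proposition~\ref{proposition:Prym}, the numerator in~\eqref{eq:JPT} is $(-1)^gC^{1/2}_{g,n}(\valpha)$. Hence,
\begin{gather}\label{eq:H}
H:=\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2}}{n!}\sum_{\mu_1,\ldots,\mu_n\ge1}h_g(\mu_1,\ldots,\mu_n)\prod_{i=1}^np_{\mu_i}=H_{0,1}+H_{0,2}+\hbar^{-2}\mcF\big|_{t=t(p)},
\end{gather}
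where $H_{0,1}$ and $H_{0,2}$ are the two unstable terms and $t^\alpha_d(p):=\sum_{\alpha(\mu)=\alpha}a_\mu\mu^dp_\mu$.

By~\cite{Oko00}, the exponential of the generating series of connected double Hurwitz numbers is a tau-function of the KP hierarchy in either of its two sets of variables. In particular, $e^H$ is a tau-function with the times $p_\mu/(\mu\hbar)$. Every tau-function satisfies the Hirota--Miwa equation~\cite{Miw82}, which for $e^H$ reads
\begin{gather}\label{eq:Miwa}
\sum_{(i,j)}\left(X_i^{-1}-X_j^{-1}\right)e^{\delta_i\delta_jH}=0,\qquad\delta_i:=e^{\hbar\sum_\mu X_i^\mu\frac{\d}{\d p_\mu}}-1,
\end{gather}
where $(i,j)$ runs over $(1,2),(2,3),(3,1)$.

Substitute $X=ze^{-z^2}$, so that $X\frac{\d}{\d X}=\mcD$. Lagrange inversion gives $\Coef_{X^\mu}\frac{z^j}{1-2z^2}=\Coef_{z^{\mu-j}}e^{\mu z^2}$, and hence
$$
\sum_{\alpha(\mu)=\alpha}a_\mu\mu^dX^\mu=\xi^\alpha_d(z)-\delta^{\alpha,1}\delta_{d,0}.
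$$
Therefore $\delta_i$ acts on the last term of~\eqref{eq:H} as $e^{\hbar(\nabla(z_i)-\d_x)}-1=\Lambda^{-1}(\Delta_i-\Delta_0)$. For the unstable terms we have $\delta_1\delta_2H_{0,1}=0$ and
$$
\delta_1\delta_2H_{0,2}=\sum_{\mu_1,\mu_2}h_0(\mu_1,\mu_2)X_1^{\mu_1}X_2^{\mu_2}=\log\frac{z_1^{-1}-z_2^{-1}}{X_1^{-1}-X_2^{-1}}.
$$
The last equality holds because both sides are power series without constant term, and the operator $X_1\frac{\d}{\d X_1}+X_2\frac{\d}{\d X_2}$ takes each of them to $\frac{4z_1^2z_2^2+2z_1z_2}{(1-2z_1^2)(1-2z_2^2)}$. Since $\hbar^{-2}\mcF=\Lambda^{1/2}\Phi$, equation~\eqref{eq:Miwa} becomes
\begin{gather}\label{eq:Miwa in z}
\sum_{(i,j)}\left(z_i^{-1}-z_j^{-1}\right)e^{\Lambda^{-3/2}(\Delta_i-\Delta_0)(\Delta_j-\Delta_0)\Phi}=0,
\end{gather}
evaluated at $t=t(p)$ and expanded at $z_1=z_2=z_3=0$.

The linear forms $t^\alpha_d(p)$ are linearly independent, by the Vandermonde determinant. So~\eqref{eq:Miwa in z} holds identically in $t^*_*$, and each of its coefficients is an identity between rational functions of $z_1,z_2,z_3$. We may thus set $z_3=\infty$, where $\Delta_3=0$. Applying the ring automorphism $\Lambda^{3/2}$ and multiplying by $z_1z_2$, we get
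$$
(z_1-z_2)\,e^{(\Delta_1-\Delta_0)(\Delta_2-\Delta_0)\Phi}=z_1e^{-\Delta_0(\Delta_2-\Delta_0)\Phi}-z_2e^{-\Delta_0(\Delta_1-\Delta_0)\Phi}.
$$
Multiplication by $e^{\Delta_0(\Delta_1+\Delta_2-\Delta_0)\Phi}$ gives~\eqref{eq:Fay}.
\end{proof}

\subsubsection{Step 2: the dressing operator}

From now on we expand at $z=\infty$, where
$$
\xi^1_d=-\frac{\tau\,d!}{z^{2d+2}}(1+\ldots),\qquad\xi^2_d=-\frac{(2d-1)!!}{2^dz^{2d+1}}(1+\ldots),
$$
and the dots stand for series in positive powers of $\tau/z^2$. Define constant vector fields $\d_m$ by $\nabla(z)=-\sum_{m\ge1}\frac{z^{-m}}{m}\d_m$. Their coefficients are polynomials in $\tau$, the field $\d_m$ involves only the times $t^2_*$ for odd $m$ and only the times $t^1_*$ for even $m$, and
\begin{gather}\label{eq:times}
\begin{aligned}
\d_1&=\frac{\d}{\d t^2_0},\qquad&\d_{2d+1}&=\frac{(2d+1)!!}{2^d}\frac{\d}{\d t^2_d}+O(\tau),\\
\d_2&=2\tau\d_x,&\d_{2d+2}&=2\tau(d+1)!\frac{\d}{\d t^1_d}+O(\tau^2).
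\end{aligned}
\end{gather}
By~\eqref{eq:regularity}, all the derivatives $\d_m\Phi$ lie in the ring $\mcB:=\mbC[\tau][[t^*_*,\hbar]][\hbar^{-1}]$; that is, they have no pole at $\tau=0$. So we can define
$$
w(z):=e^{\Delta(z)\Phi}=1+\sum_{j\ge1}w_jz^{-j},\quad w_j\in\mcB,\qquad W:=1+\sum_{j\ge1}w_j\Lambda^{-j},\qquad M:=W\Lambda W^{-1}.
$$
The next statement is the usual passage from a Fay identity to the Sato--Wilson equations.

\begin{proposition}\label{proposition:Sato}
We have
\begin{gather}\label{eq:Sato}
\hbar\d_mW=-(M^m)_-W,\qquad m\ge1.
\end{gather}
Moreover, $(M^2)_+|_{\tau=0}$ is the operator $L$, evaluated on the series~\eqref{eq:u and v}.
\end{proposition}
\begin{proof}
Let $U(z):=w^+(z)/w(z)=e^{\Delta_0\Delta(z)\Phi}$. Take $z_1=z$ and $z_2=\zeta$ in~\eqref{eq:Fay} and multiply by $-w(z)/\zeta$:
$$
\Big(1-\frac z\zeta\Big)e^{\hbar\nabla(\zeta)}w(z)=U(\zeta)w(z)-\frac z\zeta w^+(z).
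$$
Replace the powers of $z$ by the powers of $\Lambda$, written on the right. In terms of the commuting maps $D_mA:=\hbar\d_mA+A\Lambda^m$ on shift operators, the result is
\begin{gather}\label{eq:operator Fay}
\exp\Big(-\sum_{m\ge1}\frac{\zeta^{-m}}{m}D_m\Big)W=\left(U(\zeta)-\zeta^{-1}\Lambda\right)W.
\end{gather}

We claim that $D_mW=A_mW$, where $A_m\in\mcB[\Lambda]$ contains no negative powers of $\Lambda$. Suppose this is known for the indices less than $m$. Since $D_j(AW)=\hbar(\d_jA)W+A\,D_jW$, the maps $D_1,\ldots,D_{m-1}$ preserve $\mcB[\Lambda]W$. The coefficient of $\zeta^{-m}$ in~\eqref{eq:operator Fay} then shows that $D_mW\in\mcB[\Lambda]W$, as claimed. Now $A_m=\hbar(\d_mW)W^{-1}+M^m$, and the first summand contains only negative powers of~$\Lambda$. Hence $A_m=(M^m)_+$ and~\eqref{eq:Sato} holds.

Put $\varphi_m:=\hbar(\Lambda-1)\d_m\Phi$. Then
$$
U(\zeta)=1-\varphi_1\zeta^{-1}+\tfrac12\left(\varphi_1^2+\hbar\d_1\varphi_1-\varphi_2\right)\zeta^{-2}+\ldots.
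$$
The coefficient of $\zeta^{-1}$ in~\eqref{eq:operator Fay} gives $A_1=\Lambda+\varphi_1$. Since $D_1^2W=(\hbar\d_1\varphi_1+A_1^2)W$, the coefficient of $\zeta^{-2}$ gives
$$
A_2=A_1^2-\varphi_1^2+\varphi_2=\Lambda^2+(\varphi_1+\varphi_1^+)\Lambda+\varphi_2.
$$
By~\eqref{eq:times} and~\eqref{eq:u and v}, at $\tau=0$ we have $\varphi_1=v/2$ and $\varphi_2=u$.
\end{proof}

\subsubsection{Step 3: the Lax equations and the proof of Theorem~\ref{theorem:KdV}}

Put
$$
K=\sum_{j\ge1}K_j\Lambda^{-j}:=-\hbar W_xW^{-1}.
$$
Since $\d_2=2\tau\d_x$, equation~\eqref{eq:Sato} for $m=2$ says that
\begin{gather}\label{eq:ILW}
M^2=(M^2)_++2\tau K.
\end{gather}
At $\tau=0$ we obtain $L=M^2=W\Lambda^2W^{-1}$, and so $M=L^{1/2}$. Equation~\eqref{eq:Sato} for $m=2d+1$ now gives $\hbar\d_{2d+1}L=[(L^{d+\frac12})_+,L]$. By~\eqref{eq:times}, this is~\eqref{eq:discrete KdV}. Theorem~\ref{theorem:KdV} is proved.

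For $m=2d+2$ substitute~\eqref{eq:ILW} in~\eqref{eq:Sato}, divide by $2\tau$, and then set $\tau=0$:
$$
(d+1)!\,\hbar\frac{\d W}{\d t^1_d}=-\sum_{j=0}^d(L^jKL^{d-j})_-W.
$$
We keep $\tau=0$ for the rest of the paper. Differentiating $L=W\Lambda^2W^{-1}$ and $M=W\Lambda W^{-1}$ with respect to $x$, we get
\begin{gather}\label{eq:commutators}
[L,K]=\hbar L_x,\qquad[M,K]=\hbar M_x.
\end{gather}
As $L_x$ has no negative part, the $d+1$ terms in the sum above are all equal to $(L^dK)_-W$. Therefore,
\begin{gather}\label{eq:log flows}
d!\,\hbar\frac{\d L}{\d t^1_d}=\left[L,(L^dK)_-\right]=\hbar L^dL_x+\left[(L^dK)_+,L\right].
\end{gather}
The coefficient of $\Lambda^0$ in the last expression is $\hbar u^du_x$. The coefficient of $\Lambda$ in the middle one is $(\Lambda^2-1)\Coef_{\Lambda^{-1}}(L^dK)$. Since $b=\frac12(1+\Lambda)v$, the series~\eqref{eq:u and v} satisfy the two equations in~\eqref{eq:extra flows} with
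\begin{gather}\label{eq:DK}
\DK_{1,d}:=\frac{2}{d!}\,\frac{\Lambda-1}{\hbar\d_x}\,\Coef_{\Lambda^{-1}}(L^dK).
\end{gather}

\subsubsection{Step 4: locality and commutativity of the extra flows}

\begin{lemma}\label{lemma:locality}
Each coefficient $K_j$ is the value of an element of $\hcA_j$ on the series~\eqref{eq:u and v}. With these elements, formula~\eqref{eq:DK} defines $\DK_{1,d}\in\hcA_{2d+1}$ satisfying~\eqref{eq:normalization}, and $\DK_{1,0}=v$.
\end{lemma}
\begin{proof}
Let $P:=zw^+(z)/w(z)=z+\sum_{j\ge0}P_jz^{-j}$. In the equations $LW=W\Lambda^2$ and $KW=-\hbar W_x$ move the powers of $\Lambda$ to the right, replace them by the powers of $z$ and divide by $w(z)$. We get
\begin{gather}\label{eq:Riccati}
PP^++bP+u=z^2,\qquad\sum_{j\ge1}\frac{K_j}{P^{[-1]}\cdots P^{[-j]}}=-\frac{\hbar\d_x}{\Lambda-1}\log\frac Pz.
\end{gather}
The first equation expresses $(1+\Lambda)P_j$ through $u$, $b$ and $P_0,\ldots,P_{j-1}$, so $P_j\in\hcA_{j+1}$. The second one then gives $K_j\in\hcA_j$ recursively. In particular,
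\begin{gather}\label{eq:K1}
P_0=-\frac v2,\qquad K_1=\frac12\frac{\hbar\d_x}{\Lambda-1}v,
\end{gather}
and $\DK_{1,0}=v$.

At $\hbar=u=0$ shift operators commute, and equations~\eqref{eq:Riccati} become $z^2=P^2+vP$ and
$$
\sum_{j\ge1}K_jP^{-j}=\frac12\log\Big(1+\frac vP\Big)=\frac12\int_0^v\frac{ds}{P+s}.
$$
Hence,
\[
\left.\DK_{1,d}\right|_{\hbar=u=0}=\frac{1}{d!}\int_0^v\Coef_{P^{-1}}\frac{(P^2+vP)^d}{P+s}\,ds=\frac{1}{d!}\int_0^v(s^2-vs)^d\,ds=\frac{v^{2d+1}}{(-2)^d(2d+1)!!}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:generic}
An element of $\hcA$ that vanishes on the series~\eqref{eq:u and v} is zero.
\end{lemma}
\begin{proof}
By Proposition~\ref{proposition:Prym}, $C^\tau_{0,n}(\valpha)=\tau^{k/2}$ for $k=0,2$. Since $\int_{\oM_{0,n}}\psi_1^d=\delta_{d,n-3}$, at $\hbar=0$ we have $\d_x^nu=\delta_{n,1}+t^1_n$ and $\d_x^nv=t^2_n$, up to terms of degree at least two in $t^*_*$. So these series are algebraically independent. Apply this to the lowest nonzero coefficient in $\hbar$ of the given element.
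\end{proof}

The flows~\eqref{eq:discrete KdV} and the flows~\eqref{eq:extra flows} defined by~\eqref{eq:DK} have the common solution~\eqref{eq:u and v}. The commutator of any two of them vanishes on this solution, and so it is zero by Lemma~\ref{lemma:generic}. This proves the existence in part~1 of Theorem~\ref{theorem:extended}, as well as part~3.

By the same lemma, \eqref{eq:commutators} and~\eqref{eq:log flows} are identities over $\hcA$. The coefficient of $\Lambda^{2-j}$ in $[L,K]=\hbar L_x$ determines $(\Lambda^2-1)K_j$ from $K_1,\ldots,K_{j-1}$, and $\Lambda^2-1$ is injective on $\hcA_j$ for $j\ge1$. This proves Theorem~\ref{theorem:Lax} for the flows that we have constructed.

\subsubsection{Step 5: the formula for $\DK_{1,1}$ and uniqueness}

Let a prime denote $\hbar\d_x$ and put $f:=u-v^2/4$. We have $M=\Lambda+\frac v2+a\Lambda^{-1}+\ldots$, where $a+a^+=f$. The coefficients of $\Lambda^0$ and $\Lambda^{-1}$ in $[M,K]=M'$ are
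$$
K_1^+-K_1=\frac{v'}{2},\qquad K_2^+-K_2=a'-\frac12(v-v^-)K_1.
$$
By~\eqref{eq:commutators}, the operators $LK$ and $KL$ have the same coefficient of $\Lambda^{-1}$, namely
$$
J:=K_3^{[2]}+bK_2^++uK_1=K_3+b^{[-2]}K_2+u^-K_1.
$$
Eliminating $K_3$, we obtain
$$
2(\Lambda^2-1)J=(v+v^+)(K_2^+-K_2)^++2u^+K_1^{[2]}-2uK_1=Y_1^++Y_2,
$$
where $Y_1:=va'-\frac12v^2K_1+2uK_1^+$ and $Y_2:=v(a^+)'+\frac12v^2K_1^+-2uK_1$. We have $a^+-a=\frac12(Rf)'$ and, by~\eqref{eq:K1}, $K_1+K_1^+=R^{-1}v$. So
$$
Y_1+Y_2=\Big(uv-\frac{v^3}{12}\Big)',\qquad Y_1-Y_2=2f\cdot R^{-1}v-\frac12v\,(Rf)''.
$$
By~\eqref{eq:DK},
$$
\DK_{1,1}'=(1+\Lambda)^{-1}(Y_1^++Y_2)=\frac12(Y_1+Y_2)+\frac14R(Y_1-Y_2)'.
$$
Since $\d_x$ is injective on $\hcA_3$, part~2 of Theorem~\ref{theorem:extended} follows.

It remains to prove the uniqueness in part~1. As in~\cite{BR21}, this is done by looking at leading terms. Suppose that two choices of $\DK_{1,d}$ differ by $Q=\hbar^mq+O(\hbar^{m+1})$, where $q\ne0$ is a polynomial. Then the flow $(u,v)\mapsto(0,\d_xQ)$ commutes with~\eqref{eq:first flow}. In the lowest order in $\hbar$, after cancelling one $\d_x$, this means that
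$$
\sum_{n\ge0}\d_x^n\Big(u_1-\frac{v_0v_1}{2}\Big)\frac{\d q}{\d v_n}+\frac{v_0}{2}\d_xq=0.
$$
Let $\widetilde q$ be the part of $q$ of the highest total degree in $v_0,v_1,\ldots$. It satisfies
$$
\mcE\widetilde q=v_0\sum_{n\ge0}u_{n+1}\frac{\d\widetilde q}{\d u_n},\qquad\text{where}\quad\mcE:=\sum_{n\ge1}\big(\d_x^n(v_0v_1)-v_0v_{n+1}\big)\frac{\d}{\d v_n}.
$$
The operator $\mcE$ does not involve $v_0$. So the leading coefficient of $\widetilde q$ with respect to $v_0$ is annihilated by $\sum u_{n+1}\frac{\d}{\d u_n}$, and hence contains no $u_n$. All the monomials of $\widetilde q$ have the same weight and the same degree in the $v_n$, so none of them contains any $u_n$. Thus $\mcE\widetilde q=0$.

Next, $\mcE=v_1\mcE_0+\mcE_1$, where $\mcE_0:=v_1\frac{\d}{\d v_1}+\sum_{n\ge2}(n+1)v_n\frac{\d}{\d v_n}$ and $\mcE_1$ does not involve $v_1$. So $\mcE_0$ annihilates the part of $\widetilde q$ of the highest degree in $v_1$, which therefore depends only on $v_0$. We conclude that $q$ contains the monomial $v_0^{2d+1}$. Then $m=0$ and $Q|_{\hbar=u=0}\ne0$, which contradicts~\eqref{eq:normalization}. This completes the proof of Theorems~\ref{theorem:extended} and~\ref{theorem:Lax}.

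\end{document}
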